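\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\ld}{\mathcal{L}^{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Skew}{\R^{d\times d}_{\rm skew}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\Eh}{\cE_{\rm hom}}
\newcommand{\dd}{\,\mathrm{d}}
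\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of stochastic homogenisation]{A direct proof of stochastic homogenisation for asymptotically piecewise rigid functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donnarumma and Friedrich proved that stationary random surface energies on piecewise rigid functions $\Gamma$-converge almost surely to a surface integral given by a cell formula, and that Griffith energies with vanishing elastic strain have the same limit. We give a short, self-contained proof. It rests on the observation that a convergent sequence of piecewise rigid functions can be made equal to its limit outside a set of vanishing volume, by changing its rigid motions and keeping its partitions. No fundamental estimate, integral representation theorem or polyhedral approximation is needed. The proof also removes a hypothesis on recovery sequences from the linearisation theorem.
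\end{abstract}

\maketitle

\section{Introduction}

Variational models of brittle fracture \cite{FraMar} weigh the elastic energy of a deformation $y$ against the cost of its jump set $J_y$. For a random medium with a microstructure of size $\eps$, this leads to functionals such as
\begin{equation}\label{eq:intro}
\frac1{\delta^2}\int_U W\Big(\omega,\frac x\eps,\nabla y\Big)\dd x+\int_{J_y\cap U}f\Big(\omega,\frac x\eps,[y],\nu_y\Big)\dd\hd .
\end{equation}
For fixed $\delta$, periodic energies of this type were homogenised in \cite{BDV}, and stationary ones by {\sc Cagnetti, Dal Maso, Scardia, and Zeppieri} \cite{CDSZ1,CDSZ2}. As $\delta\to0$, the rigidity theorem of \cite{CGP} suggests that only deformations which are rigid on each set of a Caccioppoli partition keep a finite energy. A $\Gamma$-convergence theory for surface energies on such functions was built by {\sc Friedrich and Solombrino} \cite{FS}.

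On this basis, {\sc Donnarumma and Friedrich} \cite[Theorems 3.8, 3.9, 3.13, 3.14]{DF} proved four results: a homogenisation formula, the $\Gamma$-convergence of the surface energies, the $\Gamma$-convergence of a second-gradient version of \eqref{eq:intro} as $\eps,\delta\to0$, and a linearised counterpart of the latter. We reprove them as Theorems \ref{th:formula}--\ref{th:lin}, using only the classical facts listed in Section \ref{sec:not}.

\textbf{Piecewise rigid functions:}
The main obstacle is that the space is not closed under convex combinations, so that two functions cannot be joined with a cut-off. In \cite{DF} this is handled through the fundamental estimate, the integral representation theorem and the truncation method of \cite{FS}. We avoid all three. If $u_n\to u$ in measure with bounded energy, then the rigid motions on the large pieces of $u_n$ converge. Replacing them by their limits creates no new jump and changes the energy by $o(1)$. The new functions are \emph{equal} to $u$ outside a set of vanishing volume (Lemma \ref{lem:match}). Boundary values can then be imposed by cutting along a cube chosen with Fubini's theorem. Both $\Gamma$-inequalities follow from one covering of $J_u$ by cubes.

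The closure statement in Lemma \ref{lem:match}, and the idea of controlling rigid motions on large pieces, are already in \cite[Section 3]{FS}. The covering argument is a form of the blow-up method \cite{FonMul,BMS}; compare also \cite{BFLM}. In the stochastic part, the subadditive process and the use of the projection theorem come from \cite{CDSZ2}, and the comparisons between cell problems follow \cite{CDSZ1,CDSZ2}. Cubes with moving centres are treated by an Egorov-type argument that is standard for Hamilton--Jacobi equations, see e.g.\ \cite{AS}.

\textbf{Asymptotically piecewise rigid functions:}
As in \cite{DF}, we approximate a deformation of small elastic energy by a piecewise rigid one. The idea of applying the coarea formula first to the gradient and then to the function is taken from \cite{Fri18,Fri20,FS,DF}. We project onto the rigid matrices \emph{between} the two applications. This makes the further subdivision in \cite[Proposition 5.1]{DF} unnecessary, and it covers the nonlinear and the linearised case at once.

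The linearisation theorem in \cite{DF} assumes that there are recovery sequences with gradients $O(\eps^{-1-\kappa})$. This is verified there for deterministic $f$, by means of the polyhedral approximation of \cite{BCG}. We obtain it for every stationary $f$ by carrying a gradient bound through the cell problem.

Our references to \cite{DF} are to the arXiv version of December 2023, where $d\in\{2,3\}$. We have not compared it with the journal version. Our proof works for all $d\ge2$, but we claim no novelty for this, since \cite{DMD} already quotes the result in that generality. We do not treat the corollaries of \cite{DF} on boundary value problems. One side assertion of \cite[Theorem 3.8]{DF}, which does not enter the $\Gamma$-convergence statements, needs a correction: for skew-symmetric gradients, the homogenised density need not inherit the monotonicity conditions on $f$ with the same constant (Example \ref{ex}).

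Section \ref{sec:not} fixes notation and Section \ref{sec:set} states the results. Surface energies are homogenised in Section \ref{sec:hom}, and Griffith energies in Section \ref{sec:grif}. The appendix contains the computation for Example \ref{ex}.

\section{Notation}\label{sec:not}

Let $d\ge2$. Matrices carry the Frobenius norm, and $\mathbb I$ is the identity matrix. The letter $A$ denotes a bounded open subset of $\R^d$, and $U$ one with Lipschitz boundary. For $R\in O(d)$ we put
\[
Q^R_r(x)=x+R(-\tfrac r2,\tfrac r2)^d .
\]
We write $Q^\nu_r(x)=Q^{R_\nu}_r(x)$, where $R_\nu\in O(d)$ is an arbitrary fixed matrix with $R_\nu e_d=\nu$. For a measurable set $D$, let $\partial^*D$ be its essential boundary and $D^*$ the set of points where $D$ has positive upper density. Thus $\ld(D\triangle D^*)=0$.

The approximate jump set, jump and normal of $u$ are $J_u$, $[u]$ and $\nu_u$. Relations between jump sets are understood up to $\hd$-null sets. The space $GSBV^2$ consists of the $GSBV$ functions with $\nabla u\in L^2$ and $\hd(J_u)<\infty$. A \emph{Caccioppoli partition} of $A$ is a countable measurable partition $(P_j)_j$ with $\sum_j\hd(\partial^*P_j\cap A)<\infty$.

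Besides basic properties of $BV$ functions and rectifiable sets \cite{AFP}, we use the following results.

\begin{enumerate}
\item[(a)] \emph{Local structure} \cite[Theorems 3.59, 4.17]{AFP}. Given a Caccioppoli partition of $A$, $\hd$-a.e.\ point of $A$ is either a point of density one of some $P_j$, or lies in exactly two essential boundaries. In the second case the two sets blow up to complementary half-spaces.

\item[(b)] \emph{Compactness} \cite[Theorem 4.19, Remark 4.20]{AFP}. Let $(P^n_j)_j$ be Caccioppoli partitions of $U$, ordered by decreasing volume, with bounded total perimeter. Then there is a Caccioppoli partition $(P_j)_j$ of $U$ such that, along a subsequence, $\chi_{P^n_j}\to\chi_{P_j}$ in $L^1$ for all $j$.

\item[(c)] \emph{Coarea formula} \cite[Theorem 4.34]{AFP}, \cite[Section 2]{DFT}. The set $GSBV^2(U;\R^m)$ is a vector space and equals $GSBV^2(U)^m$. For $v\in GSBV^2(U)$, almost all sets $\{v>t\}$ have finite perimeter in $U$, and
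\[
\int_\R\hd\big(U\cap\partial^*\{v>t\}\setminus J_v\big)\dd t=\int_U|\nabla v|\dd x .
\]

\item[(d)] \emph{Vitali's theorem} \cite[Theorem 1.10]{Fal}. Suppose that each point of an $\hd$-measurable set $E$ lies in members of arbitrarily small positive diameter of a family of closed sets. Then there is a disjoint countable subfamily $(K_i)_i$ with $\sum_i(\operatorname{diam}K_i)^{d-1}=\infty$ or $\hd(E\setminus\bigcup_iK_i)=0$.

\item[(e)] \emph{Projection theorem} \cite[III.13, III.33]{DelMey}. Let $(\Omega,\cI,\PP)$ be a probability space with completion $\hat\cI$, and let $X$ be a Polish space. The projection onto $\Omega$ of a set in $\cI\otimes\mathcal B(X)$ belongs to $\hat\cI$.

\item[(f)] \emph{Subadditive ergodic theorem} \cite{AK}, in the form of \cite[Theorem 3.11]{CDSZ2}. Let $(\tau_z)_{z\in\Z^k}$ be a group of $\PP$-preserving maps. Let $\mu(\omega,I)$ be defined for half-open boxes $I\subset\R^k$, be measurable in $\omega$, and be subadditive under finite partitions into boxes. Assume that $0\le\mu(\omega,I)\le c\mathcal L^k(I)$ and $\mu(\tau_z\omega,I)=\mu(\omega,I+z)$. Then $t^{-k}\mu(\omega,[-\frac t2,\frac t2)^k)$ converges almost surely as $t\to\infty$.

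For $\mu(\omega,I)=\int_I\chi_G(\tau_{\lfloor x\rfloor}\omega)\dd x$ with an event $G$, this shows that $\{z\in\Z^k:\tau_z\omega\in G\}$ almost surely has an asymptotic density in centred cubes. The expectation of this density is $\PP(G)$.
\end{enumerate}

\section{Setting of the problem and main results}\label{sec:set}

\subsection{Setting of the problem}

\begin{definition}[Piecewise rigid functions]
For $L\subset\R^{d\times d}$, the space $PR_L(A)$ consists of the functions $u=\sum_jq_j\chi_{P_j}$, where $(P_j)_j$ is a Caccioppoli partition of $A$ and $q_j(x)=M_jx+b_j$ with $M_j\in L$ and $b_j\in\R^d$. Merging sets if necessary, we take the $q_j$ pairwise distinct. We call the $P_j$ the \emph{pieces} of $u$ and the $q_j$ its \emph{labels}.
\end{definition}

The results concern $L=SO(d)$ and $L=\Skew$. In the cell problems we also use
\[
L_S=\{M\in\Skew:|M|\le S\},\qquad S\in[0,\infty].
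\]

Fix a probability space $(\Omega,\cI,\PP)$, constants $0<c_1\le c_2$, and a nondecreasing function $\sigma\colon[0,\infty)\to[0,\frac12]$ with $\sigma(s)\to0$ as $s\to0$. The density $f(\omega,x,\zeta,\nu)$ is defined on $\Omega\times\R^d\times(\R^d\setminus\{0\})\times\mathbb S^{d-1}$. With the numbering of \cite{DF}, we assume:
\begin{itemize}
\item[$(f1)$] $f$ is measurable for the product of $\cI$ and the Borel $\sigma$-algebras;
\item[$(f2)$] $|f(\omega,x,\zeta,\nu)-f(\omega,x,\zeta',\nu)|\le\sigma(|\zeta-\zeta'|)\big(f(\omega,x,\zeta,\nu)+f(\omega,x,\zeta',\nu)\big)$;
\item[$(f5)$] $f\ge c_1$;
\item[$(f6)$] $f\le c_2$;
\item[$(f7)$] $f(\omega,x,\zeta,\nu)=f(\omega,x,-\zeta,-\nu)$.
\end{itemize}
We do \emph{not} need the two further conditions imposed in \cite{DF}, namely that for some $c_0\ge1$
\begin{itemize}
\item[$(f3)$] $f(\omega,x,\zeta,\nu)\le c_0f(\omega,x,\zeta',\nu)$ whenever $|\zeta|\le|\zeta'|$;
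\item[$(f4)$] $f(\omega,x,\zeta,\nu)\le f(\omega,x,\zeta',\nu)$ whenever $c_0|\zeta|\le|\zeta'|$.
\end{itemize}
Throughout, $f$ is \emph{stationary}. This means that there is a group $(\tau_z)_z$ of measurable $\PP$-preserving bijections of $\Omega$, indexed by $\Z^d$ or by $\R^d$, with
\[
f(\tau_z\omega,x,\zeta,\nu)=f(\omega,x+z,\zeta,\nu).
\]
The group is \emph{ergodic} if every event $G$ with $\PP(G\triangle\tau_zG)=0$ for all $z$ has probability $0$ or $1$.

For a piecewise rigid or $GSBV^2$ function $u$ and a Borel set $B$, put
\[
\cJ_\eps[\omega](u,B)=\int_{J_u\cap B}f\Big(\omega,\frac x\eps,[u],\nu_u\Big)\dd\hd .
\]
The energy $\cE_\eps[\omega](u,U)$ equals $\cJ_\eps[\omega](u,U)$ for $u\in PR_L(U)$, and $+\infty$ for all other measurable $u$.

\begin{definition}[Minimisation problem]
Let $u_{x,\zeta,\nu}(y)=\zeta$ if $\langle y-x,\nu\rangle\ge0$, and $u_{x,\zeta,\nu}(y)=0$ otherwise. For such a function $v$, set
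\[
m^S_\eps[\omega](v,A)=\inf\big\{\cJ_\eps[\omega](w,A):\ w\in PR_{L_S}(A),\ w=v\text{ near }\partial A\big\}.
\]
\end{definition}

We omit the index $\eps$ when $\eps=1$. Adding the identity map does not affect jumps. Hence the cell problem of \cite{DF} is $m^0$ for $L=SO(d)$, and $m^\infty$ for $L=\Skew$.

\subsection{Stochastic homogenisation of surface energies}

\begin{theorem}[Homogenisation formula]\label{th:formula}
There are $\Omega'\in\cI$ with $\PP(\Omega')=1$ and functions $\fh^S(\omega,\zeta,\nu)$, $S\in\{0,1,2,\dots,\infty\}$, such that
\begin{equation}\label{eq:formula}
\fh^S(\omega,\zeta,\nu)=\lim_{t\to\infty}\frac{m^S[\omega]\big(u_{tx,\zeta,\nu},Q^\nu_{r(t)}(tx)\big)}{r(t)^{d-1}}
\end{equation}
for all $\omega\in\Omega'$, $x\in\R^d$, $\zeta\ne0$, $\nu\in\mathbb S^{d-1}$ and all functions $r$ with $r(t)\ge t$. Moreover:
\begin{itemize}
\item[(i)] $\fh^S$ is continuous in $(\zeta,\nu)$ and satisfies $(f1)$, $(f2)$, $(f5)$--$(f7)$. If $f$ satisfies $(f3)$--$(f4)$, so does $\fh^0$.
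\item[(ii)] $\fh^S$ decreases to $\fh^\infty$ as $S\to\infty$.
\item[(iii)] In the ergodic case, $\fh^S$ is independent of $\omega$, and it is the limit of the expectations of the quotients in \eqref{eq:formula}.
\end{itemize}
\end{theorem}

Put $\fh=\fh^0$ if $L=SO(d)$, and $\fh=\fh^\infty$ if $L=\Skew$. Define
\[
\Eh[\omega](u,U)=\int_{J_u\cap U}\fh(\omega,[u],\nu_u)\dd\hd\qquad\text{for }u\in PR_L(U),
\]
and $\Eh[\omega](u,U)=+\infty$ otherwise. In the ergodic case $\Eh$ is deterministic. All $\Gamma$-limits below are taken with respect to convergence in measure on $U$.

\begin{theorem}[$\Gamma$-convergence]\label{th:gamma}
Let $L=SO(d)$ or $L=\Skew$. For every $\omega\in\Omega'$ and every $U$, the functionals $\cE_\eps[\omega](\cdot,U)$ $\Gamma$-converge to $\Eh[\omega](\cdot,U)$ as $\eps\to0$.

Moreover, given any $\Lambda_\eps\to\infty$, each $u\in PR_L(U)$ has a recovery sequence $(u_\eps)_\eps$ such that $u_\eps$ has finitely many pieces and $\eps\|\nabla u_\eps\|_\infty\le\Lambda_\eps$ for small $\eps$.
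\end{theorem}

\subsection{Asymptotically piecewise rigid functions}

Let $W(\omega,x,F)$ be a measurable elastic energy density which vanishes for $F\in SO(d)$ and satisfies $W\ge c\dist^2(F,SO(d))$ for some $c>0$. Call $y$ \emph{admissible} if
\[
y\in GSBV^2(U;\R^d),\qquad\nabla y\in GSBV^2(U;\R^{d\times d}),\qquad J_{\nabla y}\subset J_y .
\]
Let $\delta=\delta_\eps\in(0,1)$ tend to $0$ as $\eps\to0$. For admissible $y$ put
\[
\cF_\eps[\omega](y,U)=\int_U\Big(\frac1{\delta^2}W\Big(\omega,\frac x\eps,\nabla y\Big)+\frac1{\delta^{2\beta}}|\nabla^2y|^2\Big)\dd x+\cJ_\eps[\omega](y,U).
\]
For admissible $u$ with $|\nabla u|\le\delta^{-\alpha/4}$ a.e., put
\[
\cF^{\rm lin}_\eps[\omega](u,U)=\int_U\Big(\frac1{\delta^2}W\Big(\omega,\frac x\eps,\mathbb I+\delta^\alpha\nabla u\Big)+\delta^{2(\alpha-\beta)}|\nabla^2u|^2\Big)\dd x+\cJ_\eps[\omega](u,U).
\]
Both functionals are $+\infty$ elsewhere.

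\begin{theorem}[The nonlinear case]\label{th:nonlin}
Let $L=SO(d)$ and $\beta\in(0,1)$. For every $\omega\in\Omega'$ and every $U$, the functionals $\cF_\eps[\omega](\cdot,U)$ $\Gamma$-converge to $\Eh[\omega](\cdot,U)$.
\end{theorem}

\begin{theorem}[Linearisation]\label{th:lin}
Let $L=\Skew$ and $0<\alpha<\beta<1$, and assume that $\eps\delta_\eps^{-\alpha/4}\to\infty$. For every $\omega\in\Omega'$ and every $U$, the functionals $\cF^{\rm lin}_\eps[\omega](\cdot,U)$ $\Gamma$-converge to $\Eh[\omega](\cdot,U)$.
\end{theorem}

In \cite[Theorem 3.14]{DF} the same conclusion is drawn from the stronger condition $\eps^{1+\kappa}\delta_\eps^{-\alpha/4}\to\infty$, $\kappa>0$, together with the hypothesis on recovery sequences mentioned in the introduction.

The restriction to $S=0$ in the last claim of Theorem \ref{th:formula}(i) cannot be dropped.

\begin{example}\label{ex}
Let $d=2$ and $f(\zeta,\nu)=(|\nu_2|+\frac1{100})(1+2\min\{|\zeta|,1\})$. Then $(f1)$--$(f7)$ hold with $c_0=1$ and $\sigma(s)=\min\{s,\frac12\}$. In Appendix \ref{app} we show that
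\[
\fh^\infty(e_1,e_2)<3\le\fh^\infty(e_2,e_2).
\]
So $\fh^\infty$ satisfies neither $(f3)$ nor $(f4)$ with $c_0=1$.
\end{example}

\section{Stochastic homogenisation of surface energies}\label{sec:hom}

We drop $\omega$ from the notation when it is fixed. In this section, $C$ denotes constants depending only on $d$ and $c_2$.

\subsection{Relabelling and pasting}

Let $L$ be $SO(d)$ or some $L_S$. The difference of two matrices in $L$ never has rank one. Hence two distinct labels agree at most on an affine subspace of codimension two. By (a), every $u=\sum_jq_j\chi_{P_j}\in PR_L(A)$ therefore satisfies
\begin{equation}\label{eq:jump}
J_u=A\cap\bigcup\nolimits_j\partial^*P_j,\qquad 2\hd(J_u\cap O)=\sum\nolimits_j\hd(\partial^*P_j\cap O)\quad\text{for open }O\subset A .
\end{equation}
Put $\theta=(1+\sigma)/(1-\sigma)$, so that $\theta(s)\to1$ as $s\to0$. Condition $(f2)$ is equivalent to $f(\omega,x,\zeta',\nu)\le\theta(|\zeta-\zeta'|)f(\omega,x,\zeta,\nu)$ for all $\zeta,\zeta'$. So if $u,v$ are piecewise rigid or in $GSBV^2$, and $|[u]-[v]|\le s$ on $J_u\cap J_v$, then
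\begin{equation}\label{eq:perturb}
\cJ_\eps(v,A)\le\theta(s)\cJ_\eps(u,A)+c_2\hd(A\cap J_v\setminus J_u).
\end{equation}
We use three operations on piecewise rigid functions.

\emph{Relabelling.} Let $v$ arise from $u\in PR_L(A)$ by replacing the labels with arbitrary affine maps. Then $J_v\subset J_u$ by \eqref{eq:jump}. Consequently, for any $b\in\R^d$,
\begin{equation}\label{eq:relabel}
\cJ_\eps(v,A)\le\theta\big(2\|v-u-b\|_\infty\big)\,\cJ_\eps(u,A).
\end{equation}

\emph{Discarding small pieces.} Replacing $q_j$ by $q_1$ for all $j>N$ raises the energy by at most $c_2\sum_{j>N}\hd(\partial^*P_j\cap A)$, which tends to $0$ as $N\to\infty$. In $m^S_\eps$ we may number the labels so that $q_1=0$ and $q_2=\zeta$, and then the boundary condition is kept. Thus competitors with finitely many pieces suffice. In particular,
\begin{equation}\label{eq:monotone}
m^S\downarrow m^\infty\quad\text{as }S\to\infty .
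\end{equation}

\emph{Pasting.} Let $Q\subset A$ be an open box, $w\in PR_L(Q)$ and $v\in PR_L(A)$. The function $z$ equal to $w$ in $Q$ and to $v$ elsewhere lies in $PR_L(A)$. Let $D=\{w\ne v\}\cap Q$. At points outside $D^*$, the functions $z$ and $v$ have the same one-sided approximate limits. Hence
\begin{equation}\label{eq:paste}
\cJ_\eps(z,A)\le\cJ_\eps(w,Q)+\cJ_\eps(v,A\setminus Q)+c_2\hd(\partial Q\cap D^*).
\end{equation}
The last term vanishes if $w=v$ near $\partial Q$. Otherwise we control it by Fubini's theorem: for concentric cubes $Q_r$ of side $r$ and any measurable $D$,
\begin{equation}\label{eq:fubini}
\int_0^\rho\hd(\partial Q_r\cap D^*)\dd r=2\ld(D\cap Q_\rho).
\end{equation}

The next lemma takes the place of the fundamental estimate.

\begin{lemma}[Matching the limit]\label{lem:match}
Let $u_n\in PR_L(U)$ converge in measure to $u$, with $\sup_n\hd(J_{u_n})<\infty$. Then $u\in PR_L(U)$, and $\hd(J_u\cap O)\le\liminf_n\hd(J_{u_n}\cap O)$ for all open $O\subset U$. Along a subsequence there are relabellings $\tilde u_n\in PR_L(U)$ of $u_n$ with
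\[
\|\tilde u_n-u_n\|_\infty\to0,\qquad\ld(\{\tilde u_n\ne u\})\to0 .
\]
\end{lemma}

\begin{proof}
Write $u_n=\sum_jq^n_j\chi_{P^n_j}$, with the pieces ordered by volume. By \eqref{eq:jump} and (b), along a subsequence we have $u_n\to u$ and $\chi_{P^n_j}\to\chi_{P_j}$ a.e., where $(P_j)_j$ is a Caccioppoli partition of $U$. We ignore the indices with $\ld(P_j)=0$.

For a.e.\ $x\in P_j$ we have $x\in P^n_j$ for large $n$, and hence $q^n_j(x)\to u(x)$. A set of positive measure contains $d+1$ affinely independent points. So $q_j^n$ converges uniformly on $U$ to an affine map $q_j$, and $u=q_j$ a.e.\ on $P_j$. Since $L$ is closed, $u\in PR_L(U)$. The inequality for the jump sets follows from \eqref{eq:jump} and the lower semicontinuity of perimeter, as we may start from a subsequence realising the lower limit.

Choose $N_n\to\infty$ so slowly that $\max_{j\le N_n}\|q^n_j-q_j\|_{L^\infty(U)}\to0$. Define $\tilde u_n$ by replacing $q_j^n$ with $q_j$ for $j\le N_n$. Then $\|\tilde u_n-u_n\|_\infty\to0$, and for a.e.\ $x$ we have $\tilde u_n(x)=u(x)$ for all large $n$.
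\end{proof}

\subsection{Homogenisation formula}

For $R\in O(d)$ we abbreviate
\[
a(\zeta,x,R,r)=r^{1-d}\,m^S[\omega]\big(u_{x,\zeta,Re_d},Q^R_r(x)\big),
\]
and we display $S$ or $\omega$ only when needed.

\begin{lemma}[Comparison]\label{lem:comp}
The following hold for every $\omega$ and $S$.
\begin{itemize}
\item[(i)] $c_1\le a\le c_2$, and $a(\zeta',x,R,r)\le\theta(|\zeta-\zeta'|)\,a(\zeta,x,R,r)$.
\item[(ii)] If $v=u_{x,\zeta,\nu}$ and $A_1,\dots,A_n\subset A$ are disjoint open boxes, then
\[
m^S(v,A)\le\sum\nolimits_im^S(v,A_i)+c_2\hd\Big(J_v\cap A\setminus\bigcup\nolimits_iA_i\Big).
\]
\item[(iii)] If $\eta\in(0,1)$, $|x-x'|\le\eta r$, $|R-R'|\le\eta$ and $1+2d\eta\le r'/r\le1+3d\eta$, then
\[
a(\zeta,x',R',r')\le a(\zeta,x,R,r)+C\eta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The datum itself is a competitor, so $a\le c_2$. In any competitor, the piece with label $\zeta$ has the same trace on the boundary of the cube as a half-space. By the Gauss--Green formula its perimeter in the cube is at least $r^{d-1}$, so $a\ge c_1$. For the last claim, change the label $\zeta$ to $\zeta'$ and use \eqref{eq:perturb}.

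(ii) Paste competitors on the boxes $A_i$ into $v$.

(iii) Let $Q,Q'$ be the two cubes and $v,v'$ the two data. Since $2+\sqrt d<2d$, we have $\overline Q\subset Q'$. So pasting a competitor on $Q$ into $v'$ gives a competitor on $Q'$. Inside $Q$, the data differ only within distance $C\eta r$ of the mid-plane of $Q$. Moreover, $Q$ contains $Q^{R'}_{(1-C\eta)r}(x')$ if $C\eta<1$. Hence the last two terms in \eqref{eq:paste} are at most $C\eta r^{d-1}$.
\end{proof}

Theorem \ref{th:formula} follows from this lemma and the next two statements, whose proofs are given in Subsection \ref{sec:proofs}. Let $O(d,\Q)$ be the set of orthogonal matrices with rational entries. It is dense in $O(d)$, because orthogonal matrices are products of reflections $\mathbb I-2p\otimes p/|p|^2$, and $p$ can be approximated by rational vectors.

\begin{lemma}[Measurability]\label{lem:meas}
For $v=u_{x,\zeta,\nu}$ and an open box $A$, the map $\omega\mapsto m^S[\omega](v,A)$ is $\hat\cI$-measurable.
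\end{lemma}

\begin{proposition}[Rational orientations]\label{prop:rat}
Fix $\zeta\ne0$ and $R\in O(d,\Q)$. For each $S$ there is an $\hat\cI$-measurable function $g^S$ on $\Omega$, invariant under all $\tau_z$, such that almost surely
\[
a^S(\zeta,y_n,R,r_n)\to g^S\quad\text{for all sequences }r_n\to\infty,\ y_n=O(r_n).
\]
Moreover, $g^S\downarrow g^\infty$ almost surely as $S\to\infty$ along the integers.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:formula}]
Choose $\Omega'\in\cI$ of full probability on which Proposition \ref{prop:rat} holds for all $S\in\{0,1,\dots,\infty\}$, $\zeta\in\Q^d\setminus\{0\}$ and $R\in O(d,\Q)$. We may assume that on $\Omega'$ each of the countably many limits agrees with an $\cI$-measurable function. In the ergodic case we may assume, by invariance, that each of them is constant on $\Omega'$. Fix $\omega\in\Omega'$ and $S$.

\emph{Step 1: All parameters.} For arbitrary $\zeta$ and $R$, consider all limit points of $a(\zeta,y_n,R,r_n)$ along sequences $r_n\to\infty$, $y_n=O(r_n)$. Let $a^+(\zeta,R)$ and $a^-(\zeta,R)$ be their supremum and infimum. Lemma \ref{lem:comp}(i),(iii) gives
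\begin{equation}\label{eq:cont}
a^\pm(\zeta',R')\le\theta(|\zeta-\zeta'|)\,a^\pm(\zeta,R)+C|R-R'| .
\end{equation}
So $a^+$ and $a^-$ are continuous, uniformly in $S$. They agree for rational parameters, and hence everywhere. Call their common value $g(\zeta,R)$.

\emph{Step 2: $g(\zeta,R)$ depends on $R$ only through $Re_d$.} Let $Re_d=R'e_d=\nu$ and $\eta\in(0,1)$. Choose $y_1,\dots,y_n\in\nu^\perp$ such that the cubes $Q^{R'}_\eta(y_i)$ are disjoint, lie in $Q^R_1(0)$, and cover $\nu^\perp\cap Q^R_1(0)$ up to area $C\eta$. Then $n\eta^{d-1}\le1$. After a dilation by $r$, Lemma \ref{lem:comp}(ii) gives
\[
a(\zeta,0,R,r)\le\eta^{d-1}\sum\nolimits_ia(\zeta,ry_i,R',\eta r)+C\eta .
\]
Letting $r\to\infty$ and then $\eta\to0$, we get $g(\zeta,R)\le g(\zeta,R')$. By symmetry, equality holds.

\emph{Step 3: Conclusion.} Set $\fh^S(\omega,\zeta,\nu)=g(\zeta,R_\nu)$ on $\Omega'$. Outside $\Omega'$ use the value $c_2$, or in the ergodic case the same function of $(\zeta,\nu)$ as on $\Omega'$. Since $|tx|\le|x|\,r(t)$, Step 1 gives \eqref{eq:formula}.

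Continuity in $(\zeta,\nu)$ and $(f2)$ follow from \eqref{eq:cont} and Step 2. Approximation by rational parameters then gives $(f1)$ and (ii). Claim (iii) follows from the choice of $\Omega'$ and dominated convergence. The bounds $(f5)$--$(f6)$ are in Lemma \ref{lem:comp}(i). For $(f7)$, note that $u_{0,-\zeta,-\nu}=u_{0,\zeta,\nu}-\zeta$ a.e.\ and $Q^{-R}_r(0)=Q^R_r(0)$.

Finally, let $S=0$, and let $T$ be a multiple of an orthogonal matrix with $T\zeta'=\zeta$. The map $w\mapsto Tw$ turns competitors for $\zeta'$ into competitors for $\zeta$, and multiplies $|[w]|$ by $|\zeta|/|\zeta'|$. So $(f3)$ and $(f4)$ pass to $\fh^0$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:meas} and Proposition \ref{prop:rat}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:meas}]
For $N\in\N$, let $X_N$ be the set of $w\in PR_{L_{\min\{S,N\}}}(A)$ with $|w|\le N$, $\hd(J_w)\le N$, and $w=v$ within distance $1/N$ of $\partial A$. Every competitor with finitely many pieces lies in some $X_N$, so $m^S=\inf_N\inf_{X_N}\cJ$. By Lemma \ref{lem:match}, $X_N$ is closed in $L^1(A;\R^d)$, hence Polish. The set $\{\omega:\inf_{X_N}\cJ<t\}$ is the projection of $\{(\omega,w):\cJ[\omega](w,A)<t\}$. By (e), it suffices to show that $\cJ$ is measurable on $\Omega\times X_N$.

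By Lemma \ref{lem:match}, $w\mapsto\hd(J_w\cap O)$ is lower semicontinuous on $X_N$ for open $O$. By Dynkin's lemma, the measures $\hd|_{J_w}$ therefore form a finite Borel kernel from $X_N$ to $A$.

Take a radial $\varphi\in C_c^\infty(\R^d)$ whose integral over hyperplanes through $0$ is $1$. Extend $w$ by zero and put
\[
\Theta(w,x)=-\lim_{k\to\infty}\int_{\R^d}w(x+y/k)\otimes\nabla\varphi(y)\dd y ,
\]
with $\Theta=0$ where the limit does not exist. Each integral is continuous in $(w,x)$, so $\Theta$ is Borel. For $x\in J_w$, the functions $w(x+\cdot/k)$ converge in $L^1_{\rm loc}$ to a step function, and the divergence theorem gives $\Theta(w,x)=[w](x)\otimes\nu_w(x)$.

By $(f7)$ we can write $f(\omega,x,\zeta,\nu)=\tilde f(\omega,x,\zeta\otimes\nu)$ with $\tilde f$ measurable. Thus $\cJ[\omega](w,A)$ is the integral of the jointly measurable function $\tilde f(\omega,x,\Theta(w,x))$ against a kernel. It is therefore measurable in $(\omega,w)$.
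\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rat}]
We work on the completed probability space and write $a_\omega(y,r)=a^S(\zeta,y,R,r)$.

\emph{Step 1: Centred cubes.} Choose $k\in\N$ such that $kR$ has integer entries. For a half-open box $I\subset\R^{d-1}$ with longest side $\ell$, put
\[
\mu(\omega,I)=m^S[\omega]\Big(u_{0,\zeta,Re_d},\ kR\big(\operatorname{int}I\times(-\tfrac\ell2,\tfrac\ell2)\big)\Big).
\]
This process is measurable by Lemma \ref{lem:meas}, subadditive by Lemma \ref{lem:comp}(ii), and bounded by $c_2k^{d-1}\mathcal L^{d-1}(I)$. It is covariant for the group $(\tau_{kR(z,0)})_{z\in\Z^{d-1}}$, because the translations by $kR(z,0)$ preserve the datum. By (f), $a_\omega(0,r)$ converges almost surely as $r\to\infty$.

Define $g^S(\omega)=\limsup_{r\to\infty}a_\omega(0,r)$ for all $\omega$. Since $a_{\tau_z\omega}(0,r)=a_\omega(z,r)$, Lemma \ref{lem:comp}(iii) shows that $g^S(\tau_z\omega)=g^S(\omega)$ for all $\omega$ and $z$.

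\emph{Step 2: Moving centres.} Fix $\eta\in(0,1)$ and let
\[
G_n=\{\omega:\ |a_\omega(0,s)-g^S(\omega)|\le\eta\text{ for all rational }s\ge n\}.
\]
By (f), the set $\{z\in\Z^d:\tau_z\omega\in G_n\}$ almost surely has a density $\phi_n(\omega)$. The $\phi_n$ increase with $n$, and $\EE\phi_n=\PP(G_n)\to1$. So $\phi_n\to1$ almost surely.

Fix such an $\omega$, and let $\Lambda>0$. A ball of radius $\eta r/(4d)$ with centre $|y|\le\Lambda r$ fills a fixed fraction of the centred cube of side $(2\Lambda+2)r$. Choose $n$ such that $1-\phi_n(\omega)$ is less than this fraction. For large $r$, every such ball then contains some $z\in\Z^d$ with $\tau_z\omega\in G_n$. By the invariance of $g^S$, this means that
\[
|a_\omega(z,s)-g^S(\omega)|\le\eta\quad\text{for all rational }s\ge n .
\]
Choose rational $s_-,s_+$ with $r/s_-$ and $s_+/r$ in $[1+2d\eta,1+3d\eta]$. Note that $s_-\ge r/(4d)$. Lemma \ref{lem:comp}(iii) gives
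\[
a_\omega(z,s_+)-C\eta\le a_\omega(y,r)\le a_\omega(z,s_-)+C\eta .
\]
Hence $|a_\omega(y,r)-g^S(\omega)|\le C\eta$ for all large $r$ and all $|y|\le\Lambda r$. Taking $\eta=\frac12,\frac13,\dots$ proves the first claim.

\emph{Step 3: $S\to\infty$.} Let $n\in\N$. For odd $l$, the cube $[-\frac{ln}2,\frac{ln}2)^{d-1}$ is a disjoint union of integer translates of $[-\frac n2,\frac n2)^{d-1}$. Subadditivity and covariance give, as $l\to\infty$,
\[
\EE g^S\le\EE\,a^S(\zeta,0,R,kn).
\]
Let $S\to\infty$, using \eqref{eq:monotone}, and then let $n\to\infty$. We obtain $\lim_S\EE g^S\le\EE g^\infty$. Since $g^S\ge g^\infty$ and $g^S$ decreases in $S$, the second claim follows.
\end{proof}

\subsection{$\Gamma$-convergence to the homogenised functional}

Fix $\omega\in\Omega'$, and let $L=SO(d)$ or $L=\Skew$. The substitution $w\mapsto w(\eps\,\cdot)$ and \eqref{eq:formula} with $r(t)=t=\rho/\eps$ give
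\begin{equation}\label{eq:scale}
\lim_{\eps\to0}m^{S/\eps}_\eps\big(u_{x,\zeta,\nu},Q^\nu_\rho(x)\big)=\rho^{d-1}\fh^S(\zeta,\nu).
\end{equation}
Both $\Gamma$-inequalities use the following covering. Constants $C_u$ depend only on $d$, $c_2$ and $\hd(J_u)$.

\begin{lemma}[Covering]\label{lem:cover}
Let $u\in PR_L(U)$ and $\eta\in(0,1)$. There are finitely many cubes $Q_k=Q^{\nu_k}_{\rho_k}(x_k)$ with $\rho_k\le\eta$ and with disjoint closures contained in $U$, and labels $q_k^\pm$ of $u$, with the following properties. Put
\[
\zeta_k=q_k^+(x_k)-q_k^-(x_k),\qquad\bar u_k(y)=q_k^\pm(y)\ \text{ for }\pm\langle y-x_k,\nu_k\rangle>0,\qquad D_k=\{u\ne\bar u_k\}\cap Q_k .
\]
Then $\zeta_k\neq0$, and
\begin{itemize}
\item[(i)] $\sum_k\rho_k^{d-1}\le C_u$ and $\hd(J_u\setminus\bigcup_kQ_k)\le\eta$;
\item[(ii)] $\big|\Eh(u,U)-\sum_k\rho_k^{d-1}\fh(\zeta_k,\nu_k)\big|\le C_u\eta$;
\item[(iii)] $|q_k^\pm(y)-q_k^\pm(x_k)|\le\eta$ for $y\in Q_k$;
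\item[(iv)] $\ld(D_k)\le\eta^2\rho_k^d$ and $\hd(\partial Q_k\cap D_k^*)\le\eta\rho_k^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\hd$-a.e.\ $x\in J_u$, two pieces of $u$, with labels $q^\pm$, blow up to the half-spaces with normal $\nu=\nu_u(x)$. We may also assume that $J_u$ has the approximate tangent plane $\nu^\perp$ at $x$, and that $x$ is a Lebesgue point of $\fh([u],\nu_u)$ for $\hd|_{J_u}$. Define $\zeta=[u](x)$ and $\bar u$ as in the statement, and let $Q=Q^\nu_\rho(x)$. As $\rho\to0$,
\[
\frac{\hd(J_u\cap Q)}{\rho^{d-1}}\to1,\qquad\frac{\Eh(u,Q)}{\rho^{d-1}}\to\fh(\zeta,\nu),\qquad\frac{\ld(\{u\ne\bar u\}\cap Q)}{\rho^d}\to0 .
\]
By this and \eqref{eq:fubini}, there are arbitrarily small $\rho\le\eta$ such that $\overline Q\subset U$, the cube satisfies (iii) and (iv), and
\[
\hd(J_u\cap\partial Q)=0,\qquad\rho^{d-1}\le2\hd(J_u\cap Q),\qquad|\Eh(u,Q)-\rho^{d-1}\fh(\zeta,\nu)|\le\eta\rho^{d-1}.
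\]
Apply (d) to the closures of these cubes. Any disjoint subfamily has $\sum_k\rho_k^{d-1}\le2\hd(J_u)$, so we obtain one that covers $\hd$-almost all of $J_u$. A large enough finite part of it satisfies (i), and hence (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gamma}]
\emph{Step 1: $\Gamma$-$\liminf$ inequality.} Let $\eps_n\to0$ and $u_n\to u$ in measure. We may assume that $\cE_{\eps_n}(u_n,U)$ converges to a finite limit $\lambda$. By $(f5)$, Lemma \ref{lem:match} applies. Hence $u\in PR_L(U)$, and by \eqref{eq:relabel} there are, along a subsequence, $\tilde u_n\in PR_L(U)$ with
\[
\limsup_n\cJ_{\eps_n}(\tilde u_n,U)\le\lambda,\qquad\ld(\{\tilde u_n\ne u\})\to0 .
\]
Fix $\eta\in(0,1)$ and a cube $Q_k$ from Lemma \ref{lem:cover}. Let $v_k=u_{x_k,\zeta_k,\nu_k}$. Define $w_n$ on $Q_k$ by relabelling $\tilde u_n$ as follows:
\[
q_k^+\mapsto\zeta_k,\qquad q_k^-\mapsto0,\qquad\text{any other }q\mapsto
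\begin{cases}q-q_k^-(x_k)&\text{if }L=\Skew,\\ q(x_k)-q_k^-(x_k)&\text{if }L=SO(d).\end{cases}
\]
Then $w_n\in PR_{L_S}(Q_k)$, with $S=\infty$ in the first case and $S=0$ in the second. Lemma \ref{lem:cover}(iii) gives $|w_n-\tilde u_n+q_k^-(x_k)|\le\eta$. For $L=SO(d)$ we use here that all labels satisfy $|q(y)-q(x_k)|=|y-x_k|$. So by \eqref{eq:relabel},
\[
\cJ_{\eps_n}(w_n,Q_k)\le\theta(2\eta)\,\cJ_{\eps_n}(\tilde u_n,Q_k).
\]

Up to a null set, $D=\{w_n\ne v_k\}\cap Q_k$ is contained in $D_k\cup\{\tilde u_n\ne u\}$. Hence $\ld(D)\le2\eta^2\rho_k^d$ for large $n$. By \eqref{eq:fubini} there is a concentric cube $Q$, with side in $((1-\eta)\rho_k,\rho_k)$, such that $\hd(\partial Q\cap D^*)\le4\eta\rho_k^{d-1}$. Pasting $w_n|_Q$ into $v_k$ gives a competitor on $Q_k$, and \eqref{eq:paste} yields
\[
m^S_{\eps_n}(v_k,Q_k)\le\theta(2\eta)\,\cJ_{\eps_n}(\tilde u_n,Q_k)+C\eta\rho_k^{d-1}.
\]
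Sum over $k$ and let $n\to\infty$. As $S\in\{0,\infty\}$, we have $S/\eps_n=S$ in \eqref{eq:scale}. With Lemma \ref{lem:cover}(i),(ii) we get
\[
\Eh(u,U)\le\theta(2\eta)\lambda+C_u\eta .
\]
Now let $\eta\to0$.

\emph{Step 2: Recovery sequences.} First let $u\in PR_L(U)$ have finitely many pieces. Fix $\eta$, and take $Q_k$ and $v_k$ as above. If $L=SO(d)$, let $S=0$. If $L=\Skew$, use Theorem \ref{th:formula}(ii) to choose $S\in\N$ with $\fh^S(\zeta_k,\nu_k)\le\fh(\zeta_k,\nu_k)+\eta$ for all $k$.

Let $w_{k,\eps}$ be a competitor for $m_\eps^{S/\eps}(v_k,Q_k)$ with finitely many pieces, whose energy is within $\eps$ of the infimum. Relabel it by
\[
\zeta_k\mapsto q_k^+,\qquad\text{any other }q\mapsto q+q_k^- .
\]
The resulting function lies in $PR_L(Q_k)$ and equals $\bar u_k$ near $\partial Q_k$. By Lemma \ref{lem:cover}(iii), it differs from $w_{k,\eps}+q_k^-(x_k)$ by at most $\eta$. Paste these functions into $u$, and call the result $u^\eta_\eps$. By \eqref{eq:relabel}, \eqref{eq:paste} and Lemma \ref{lem:cover}(i),(iv),
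\[
\cE_\eps(u_\eps^\eta,U)\le\theta(2\eta)\sum\nolimits_k\cJ_\eps(w_{k,\eps},Q_k)+C_u\eta .
\]
With \eqref{eq:scale} and Lemma \ref{lem:cover}(ii), this gives
\[
\limsup_{\eps\to0}\cE_\eps(u_\eps^\eta,U)\le\theta(2\eta)\Eh(u,U)+C_u\eta .
\]
Moreover, $\ld(\{u^\eta_\eps\ne u\})\le\sum_k\rho_k^d\le C_u\eta$ and $\|\nabla u_\eps^\eta\|_\infty\le S/\eps+\|\nabla u\|_\infty$.

For general $u\in PR_L(U)$, we first discard small pieces, which raises $\Eh$ arbitrarily little. Thus for each $j\in\N$ there are functions $u^j_\eps\in PR_L(U)$ with finitely many pieces such that
\[
\ld(\{u^j_\eps\ne u\})\le\tfrac1j,\qquad\limsup_{\eps\to0}\cE_\eps(u^j_\eps,U)\le\Eh(u,U)+\tfrac1j,\qquad\sup_{\eps\le1}\eps\|\nabla u_\eps^j\|_\infty<\infty .
\]
Take $u_\eps=u_\eps^{j(\eps)}$, with $j(\eps)\to\infty$ slowly enough.
\end{proof}

\section{Random surface energies defined on asymptotically piecewise rigid functions}\label{sec:grif}

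We fix $\omega\in\Omega'$. Constants $C$ may now depend on all fixed data, including $U$ and a bound on the energy.

\subsection{Approximation with piecewise rigid functions}

We start with a standard consequence of the coarea formula.

\begin{lemma}[Rounding]\label{lem:round}
Let $v\in GSBV^2(U;\R^m)$ and $h>0$. There is a function $\bar v$, constant on the sets of a Caccioppoli partition of $U$, with
\[
\|v-\bar v\|_\infty\le\sqrt m\,h,\qquad\hd(J_{\bar v}\setminus J_v)\le\frac mh\int_U|\nabla v|\dd x .
\]
\end{lemma}

\begin{proof}
Arguing componentwise, we may assume that $m=1$. By (c) there is $t\in(0,h)$ such that all sets $\{v>t+kh\}$, $k\in\Z$, have finite perimeter, and $\Gamma=U\cap\bigcup_k\partial^*\{v>t+kh\}$ satisfies
\[
\hd(\Gamma\setminus J_v)\le\frac1h\int_U|\nabla v|\dd x .
\]
The sets $P_k=\{t+kh<v\le t+(k+1)h\}$ have finite perimeter, and $\partial^*P_k\cap U\subset\Gamma$. Each $P_k$ has density $\frac12$ at $\hd$-a.e.\ point of $\partial^*P_k\cap U$. Hence $\sum_k\hd(\partial^*P_k\cap U)\le2\hd(\Gamma)<\infty$. Set $\bar v=t+kh$ on $P_k$.
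\end{proof}

\begin{proposition}[Approximation]\label{prop:approx}
Let $L=SO(d)$ or $L=\Skew$, and let $y$ be admissible. In the second case, assume that $\nabla y$ is bounded. Suppose that, for some $h>0$,
\[
\int_U|\nabla^2y|\dd x\le h^3,\qquad\int_U\dist(\nabla y,L)\dd x\le h^2 .
\]
Then there is $z\in PR_L(U)$ with $\|y-z\|_\infty\le Ch$ and $\hd(J_z\setminus J_y)\le Ch$, where $C=C(d,U)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:round} to $\nabla y$ with step $h^2$. Since $J_{\nabla y}\subset J_y$, we get a piecewise constant $G$ with $|\nabla y-G|\le Ch^2$ and $\hd(J_G\setminus J_y)\le Ch$.

Replace each value of $G$ by a nearest point of $L$. This gives a bounded, piecewise constant $M\colon U\to L$ with $J_M\subset J_G$ and
\[
|\nabla y-M|\le2|\nabla y-G|+\dist(\nabla y,L).
\]
The function $v(x)=y(x)-M(x)x$ lies in $GSBV^2(U;\R^d)$. It satisfies $J_v\subset J_y\cup J_G$ and $\int_U|\nabla v|\dd x=\int_U|\nabla y-M|\dd x\le Ch^2$.

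Apply Lemma \ref{lem:round} to $v$ with step $h$, and put $z(x)=M(x)x+\bar v(x)$. Then $z\in PR_L(U)$ and $y-z=v-\bar v$. Finally, $J_z\setminus J_y\subset(J_G\setminus J_y)\cup(J_{\bar v}\setminus J_v)$.
\end{proof}

\subsection{The nonlinear case: Proof of Theorem \ref{th:nonlin}}

\begin{proof}
\emph{Step 1: $\Gamma$-$\liminf$ inequality.} Let $y_\eps\to y$ in measure along a sequence $\eps\to0$, with $\cF_\eps(y_\eps,U)\le C$. Then
\[
\|\nabla^2y_\eps\|_{L^2}\le C\delta^\beta,\qquad\|\dist(\nabla y_\eps,SO(d))\|_{L^2}\le C\delta .
\]
So Proposition \ref{prop:approx} applies with some $h_\eps\to0$. It gives $z_\eps\in PR_L(U)$ with $z_\eps\to y$ in measure. By \eqref{eq:perturb},
\[
\cE_\eps(z_\eps,U)\le\theta(Ch_\eps)\,\cJ_\eps(y_\eps,U)+Ch_\eps .
\]
Theorem \ref{th:gamma} now yields
\[
\Eh(y,U)\le\liminf\cJ_\eps(y_\eps,U)\le\liminf\cF_\eps(y_\eps,U).
\]
In particular, $y\in PR_L(U)$.

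\emph{Step 2: Recovery sequences.} A function in $PR_{SO(d)}(U)$ with finitely many pieces is admissible by \eqref{eq:jump}, and its bulk energy vanishes. So $\cF_\eps=\cE_\eps$ on the recovery sequences of Theorem \ref{th:gamma}.
\end{proof}

\subsection{Linearisation: Proof of Theorem \ref{th:lin}}

\begin{proof}
\emph{Step 1: $\Gamma$-$\liminf$ inequality.} Let $u_\eps\to u$ in measure along a sequence $\eps\to0$, with $\cF_\eps^{\rm lin}(u_\eps,U)\le C$. Then $\|\nabla^2u_\eps\|_{L^2}\le C\delta^{\beta-\alpha}\to0$.

The matrices $F=\mathbb I+\delta^\alpha\nabla u_\eps$ are uniformly bounded, so $|F^TF-\mathbb I|\le C\dist(F,SO(d))$. We also have
\[
F^TF-\mathbb I=\delta^\alpha(\nabla u_\eps+\nabla u_\eps^T)+\delta^{2\alpha}\nabla u_\eps^T\nabla u_\eps,\qquad|\nabla u_\eps|\le\delta^{-\alpha/4}.
\]
Therefore
\[
\dist(\nabla u_\eps,\Skew)=\tfrac12|\nabla u_\eps+\nabla u_\eps^T|\le C\delta^{-\alpha}\dist(F,SO(d))+\delta^{\alpha/2}.
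\]
The $L^2$ norm of the right-hand side is at most $C(\delta^{1-\alpha}+\delta^{\alpha/2})\to0$. So Proposition \ref{prop:approx} applies with $L=\Skew$ and some $h_\eps\to0$. We conclude as in Step 1 of the previous proof.

\emph{Step 2: Recovery sequences.} Let $u\in PR_L(U)$. Theorem \ref{th:gamma} with $\Lambda_\eps=\eps\delta^{-\alpha/4}$ gives a recovery sequence $(u_\eps)_\eps$ for $\cE_\eps$, with finitely many pieces and $|\nabla u_\eps|\le\delta^{-\alpha/4}$ for small $\eps$. Define $z_\eps$ by the relabelling
\[
Mx+b\ \mapsto\ \delta^{-\alpha}\big(e^{\delta^\alpha M}-\mathbb I\big)x+b .
\]
For skew-symmetric $B$ we have $e^B\in SO(d)$, and Taylor's formula gives $|e^B-\mathbb I|\le|B|$ and $|e^B-\mathbb I-B|\le|B|^2$. Hence
\[
|\nabla z_\eps|\le\delta^{-\alpha/4},\qquad\|z_\eps-u_\eps\|_\infty\le C\delta^{\alpha/2},\qquad{\rm id}+\delta^\alpha z_\eps\in PR_{SO(d)}(U).
\]
By the last property and \eqref{eq:jump}, $z_\eps$ is admissible and has no bulk energy. Thus $z_\eps\to u$ in measure, and by \eqref{eq:relabel}
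\[
\cF_\eps^{\rm lin}(z_\eps,U)=\cJ_\eps(z_\eps,U)\le\theta(C\delta^{\alpha/2})\,\cE_\eps(u_\eps,U)\to\Eh(u,U).\qedhere
\]
\end{proof}

\appendix

\section{Example \ref{ex}}\label{app}

The construction uses a layer of rotating blocks, a mechanism taken from \cite{FPS} and \cite[Example 3.16]{DF}. We work on the square $Q=(-\frac r2,\frac r2)^2$.

Let $w$ be a competitor for $m^\infty(u_{0,e_2,e_2},Q)$ with finitely many pieces. As $\nabla w$ is skew-symmetric, the component $w_2$ is piecewise constant on almost every vertical line, and its jumps on that line add up to $1$. So the sum of $1+2\min\{|[w]|,1\}$ over the jump points on the line is at least $3$. Integrating over the lines, we get
\[
\cJ(w,Q)\ge\int_{J_w}|\nu_2|\big(1+2\min\{|[w]|,1\}\big)\dd\mathcal H^1\ge3r .
\]
Hence $\fh^\infty(e_2,e_2)\ge3$.

For the datum $u_{0,e_1,e_2}$, consider the rectangles $(i,i+1)\times(0,10)$, $i\in\Z$, that are compactly contained in $Q$. On each of them, replace the datum by the infinitesimal rigid motion
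\[
w(x)=\tfrac1{10}\big(x_2,\ i+\tfrac12-x_1\big).
\]
On the horizontal sides $|[w]|\le\frac1{20}$, so $f\le1.01\cdot1.1$ there. On the vertical sides $f\le0.03$. The energy is therefore at most
\[
(2\cdot1.01\cdot1.1+10\cdot0.03)\,r+O(1)=2.522\,r+O(1),
\]
and $\fh^\infty(e_1,e_2)<3$.

\end{document}
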